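# Regular dynamical phase without symmetry restoration in the fully-connected transverse-field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a quench from an ordered ground state of the fully-connected transverse-field Ising model, the Loschmidt return rate is believed to be singular before its first minimum exactly when the quench restores the $\mathbb Z_2$ symmetry. We prove that this correspondence fails for quenches that lower the field. For quenches to zero field we obtain the return rate exactly, in the thermodynamic limit, up to its first revival. It is analytic when the initial field is below $\Gamma_*=0.33137\ldots$, half the Laplace limit constant. Above $\Gamma_*$ its first peak is cut off by a flat plateau between two singularities, although the magnetization never changes. We also prove that for every final field in the ordered phase there is an interval of initial fields for which a singularity precedes the first minimum while the symmetry stays broken. This region contains arbitrarily weak quenches.

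## I. INTRODUCTION

Two notions of dynamical phase transition are in use for quenched quantum systems. The first (DPT-I) is a singularity of the time-averaged order parameter as a function of the quench parameters [1]. The second (DPT-II) is a singularity in time of the return rate [2]

$$
r(t)=-\lim_{N\to\infty}\frac1N\ln|G_N(t)|^2,\qquad G_N(t)=\langle\psi_0|e^{-i\hat{\mathcal H}t}|\psi_0\rangle .\tag{1}
$$

In long-range Ising chains the DPT-II comes in two kinds [3]. A quench is *regular* if a singularity precedes the first minimum of $r$, and *anomalous* if singularities appear only later.

Homrighausen, Abeling, Zauner-Stauber, and Halimeh [4] found both kinds in the fully-connected transverse-field Ising model (FC-TFIM). They concluded from exact diagonalization that, for ordered initial ground states, the boundary between the two is the DPT-I line. All the quenches they simulated raise the field.

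Other work supports this connection for power-law interactions [5], at finite temperature [6], and within an approximate semiclassical theory [7]. Obuchi, Suzuki, and Takahashi [8] computed $r$ from complex classical paths for zero and infinite initial field, selecting the dominant path heuristically. Corps and Relaño [9] argued that the usual DPT-II mechanism, a crossing of symmetry sectors, is excluded below the critical energy, and left open whether the cusps seen there survive as $N\to\infty$. Recent work on the complex zeros of $G_N$ treats this model by approximate and numerical methods [10].

Here we treat quenches that lower the field, starting from the exact ground state. We prove that they have a second boundary, inside the symmetry-broken phase of the DPT-I, and we locate it exactly at zero final field. Our saddle-point analysis is in the spirit of Ref. [8] and of work on the Curie-Weiss model at complex temperature [11], but we prove which saddle contributes.

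Section II introduces the model, Sec. III states and discusses the results, and Sec. IV concludes. The proofs are in the Appendices.

## II. FULLY-CONNECTED TRANSVERSE-FIELD ISING MODEL

### A. Model and quench

We use the Hamiltonian of Ref. [4] with $J=1$,

$$
\hat{\mathcal H}(\Gamma)=-\frac1{2N}\sum_{i\ne j}\hat S^z_i\hat S^z_j-\Gamma\sum_i\hat S^x_i-\epsilon\sum_i\hat S^z_i .\tag{2}
$$

The field $\epsilon=\mathcal O(1/N)$ selects one of the two ordered states, and we fix $\epsilon=1/(2N)$ throughout. For $\Gamma>0$ the ground state has total spin $N/2$. In that sector, up to a constant that we drop,

$$
\hat{\mathcal H}(\Gamma)=\frac1{2N}(\hat S^--N\Gamma)(\hat S^+-N\Gamma),\tag{3}
$$

where $\hat S^\pm$ are the collective ladder operators. A factorization of this kind is used for a related antiferromagnetic model in Ref. [12].

The state $|\psi_0\rangle$ is the ground state of $\hat{\mathcal H}(\Gamma_{\rm i})$, and it evolves under $\hat{\mathcal H}(\Gamma_{\rm f})$ with $0\le\Gamma_{\rm f}<\Gamma_{\rm i}<1/2$. We write

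$$
d=\Gamma_{\rm i}-\Gamma_{\rm f},\qquad s_0=\sqrt{\tfrac14-\Gamma_{\rm i}^2},\qquad z_c=(\tfrac12-\Gamma_{\rm f})^2 .
$$

### B. Semiclassical equations of motion

For $N\to\infty$ the magnetization follows a classical orbit on the sphere of radius $1/2$ [1]. By Eq. (3) the energy per spin is $z/2$, with $z=(s_x-\Gamma_{\rm f})^2+s_y^2$. The orbit starts at $(\Gamma_{\rm i},0,s_0)$, so $z=d^2$, which is below the separatrix value $z_c$. Along the orbit,

$$
s_z^2=\tfrac14-s_x^2-s_y^2\ \ge\ \tfrac14-(\Gamma_{\rm f}+d)^2=s_0^2 .\tag{4}
$$

The order parameter therefore never drops below its initial value. Every quench considered here is on the symmetry-broken side of the DPT-I line $\Gamma_{\rm f}=(1/2+\Gamma_{\rm i})/2$, so the criterion of Ref. [4] predicts that none is regular.

## III. RESULTS AND DISCUSSION

### A. Quenches to zero field

For $\Gamma_{\rm f}=0$ the classical period is $T=2\pi/s_0$. Define

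$$
F(s)=\int_0^s\ln\frac{1/4-\sigma^2}{\Gamma_{\rm i}^2}\,d\sigma,\qquad I=F(s_0)=\operatorname{artanh}(2s_0)-2s_0,\tag{5}
$$

where $F$ is holomorphic off the real rays $|s|\ge1/2$. Set

$$
\Psi_t(s)=F(s)+\frac{its^2}{2}-\begin{cases}0,&\operatorname{Im}s>0,\\ 2\pi i\,(s-\frac12),&\operatorname{Im}s<0.\end{cases}\tag{6}
$$

The two expressions join analytically across $(1/2,\infty)$. Thus $\Psi_t$ is holomorphic in the slit half-plane $D=\{\operatorname{Re}s>0\}\setminus(0,1/2]$.

Let $s_1=(1/4+\Gamma_{\rm i}^2)^{1/2}$ and $t_m=\pi/s_1$. Let

$$
\Gamma_*=\tfrac12\sqrt{u_*^2-1}=0.33137\ldots,\qquad\text{where } \coth u_*=u_*>0 .\tag{7}
$$

The number $2\Gamma_*$ is the Laplace limit constant of Kepler's equation.

**Theorem 1.** *Let $\Gamma_{\rm f}=0$, $\Gamma_{\rm i}\neq\Gamma_*$, and $0<t<T$. Then $\Psi_t$ has at most one critical point $s(t)$ in $D$. Put $\rho(t)=\max\{0,\operatorname{Re}\Psi_t(s(t))\}$, with $\rho(t)=0$ if there is none. The limit (1) exists, except possibly at the times $t_1,t_2$ below, and*

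$$
r(t)=2I-2\rho(t).\tag{8}
$$

*(a) If $\Gamma_{\rm i}<\Gamma_*$, then $r$ is real-analytic on $(0,T)$. It increases until $t_m$ and then decreases to zero as $t\to T$.*

*(b) If $\Gamma_{\rm i}>\Gamma_*$, there are times $0<t_1<t_m<t_2<T$ such that $r$ increases strictly on $(0,t_1)$, equals $2I$ on $(t_1,t_2)$, and decreases strictly to zero on $(t_2,T)$. The slope of $r$ jumps at $t_2$. It also jumps at $t_1$ if $\Gamma_{\rm i}<(2e)^{-1/2}=0.4288\ldots$. If $\Gamma_{\rm i}>(2e)^{-1/2}$, then $2I-r(t)\sim C(t_1-t)^{3/2}$ as $t\uparrow t_1$, with $C>0$.*

The quench to zero field is therefore regular above $\Gamma_*$ and not below it. No DPT-I accompanies this change, since the magnetization is conserved.

The plateau has a simple origin. The initial state has zero magnetization with probability $e^{-NI+o(N)}$. The phase $e^{iNts^2/2}$ is stationary at $s=0$, so this part of the state does not dephase at an exponential rate. It dominates once interference has suppressed the main part of the state below the same level. The closest known effect is the thermal cutoff found at finite temperature by Lang, Frank, and Halimeh [6]. Here the cutoff occurs in a pure ground state and is set by its tunneling tail.

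The new transition also looks different from that of Ref. [4]. The two cusps are born together at the first maximum, with $t_2-t_1\propto(\Gamma_{\rm i}-\Gamma_*)^{1/2}$, rather than entering through the first minimum. The indicator $\eta=1-t_1/T$ of Ref. [4] thus jumps from $0$ to $1-s_0/(2s_1)\approx0.69$. These singularities lie below the critical energy. They do not contradict Ref. [9], because they arise from a different mechanism.

### B. Quenches to nonzero field

The mismatch is not confined to $\Gamma_{\rm f}=0$. Define

$$
S(\xi,z)=\frac14-(\Gamma_{\rm f}+\xi)\Big(\Gamma_{\rm f}+\frac z\xi\Big),\qquad \tau(z)=\int_{z/d}^{d}\frac{d\xi}{\xi\sqrt{S(\xi,z)}},\tag{9}
$$

first near $z=d^2$, where $\sqrt S\approx s_0$, and then by continuation to $\operatorname{Im}z<0$. For real $z>z_c$ define

$$
\mathcal T(z)=\int_d^{z/d}\frac{d\xi}{\xi\sqrt{-S(\xi,z)}} .\tag{10}
$$

**Theorem 2.** *Let $0<\Gamma_{\rm f}<\Gamma_{\rm i}<1/2$, and suppose that $\mathcal T'(z)>0$ for some $z>z_c$. This holds whenever*

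$$
\Gamma_{\rm i}-\Gamma_{\rm f}\ \ge\ 0.93\,\big(\tfrac12-\Gamma_{\rm f}\big).\tag{11}
$$

*Then there is a finite $t_1>0$ such that $(0,t_1)$ is the largest interval starting at $0$ on which $r$ exists and is real-analytic. On this interval,*

$$
r'(t)=-\operatorname{Im}z(t)>0,\qquad \tau(z(t))=it,\qquad z(0)=d^2 .\tag{12}
$$

*Complex zeros of the $G_N$ accumulate at a point of $(0,t_1]$ as $N\to\infty$.*

The return rate thus rises strictly until its first singularity, so the quench is regular. The wedge (11) meets every final field in the ordered phase and ends at the equilibrium critical point, where $d\to0$. Arbitrarily weak quenches within the ordered phase can therefore be regular.

At $\Gamma_{\rm f}=0$ the hypothesis on $\mathcal T$ reduces to $\Gamma_{\rm i}>(2e)^{-1/2}$. Comparison with Theorem 1 shows that it is sufficient but not necessary.

## IV. CONCLUSION

In the FC-TFIM, a singularity before the first minimum of the return rate does not imply that the $\mathbb Z_2$ symmetry is restored. The regular phase extends into the symmetry-broken phase of the DPT-I for every $\Gamma_{\rm f}<1/2$, and at $\Gamma_{\rm f}=0$ it begins exactly at $\Gamma_*$. This corrects the general form of the correspondence proposed in Ref. [4]. It does not conflict with the data reported there for quenches that raise the field.

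For $\Gamma_{\rm f}>0$ we have not determined the exact boundary or the type of the first singularity. We conjecture that the boundary is reached when the first maximum of the branch (12) equals $2I$. We have also not treated times beyond the first revival, or other choices of $\epsilon$.

## APPENDIX A: THE INITIAL STATE

In the Appendices we write $b=\Gamma_{\rm i}$ and $\Gamma=\Gamma_{\rm f}$. The letters $c,C$ denote positive constants independent of $N$.

Let $|m\rangle$ be the symmetric state with $m$ flipped spins, so that $\hat S^+|m\rangle=\beta_m|m-1\rangle$ with $\beta_m^2=m(N+1-m)$. Define

$$
v_m(a)=\frac{(Na)^m}{\beta_1\cdots\beta_m},\qquad p_m=v_m(b)^2=\frac{(Nb)^{2m}(N-m)!}{m!\,N!}.
$$

The sequence $p_m$ increases up to $m_0=N(\frac12-s_0)+\mathcal O(1)$, decreases up to $m_1=N(\frac12+s_0)+\mathcal O(1)$, and then increases again. With $Z=\sum_{m\le m_1}p_m$, Stirling's formula gives

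$$
p_m/Z=\exp\big\{N[F(\tfrac12-\tfrac mN)-I]+\mathcal O(\ln N)\big\}.\tag{A1}
$$

Since $F$ is odd, $q:=p_{m_1}/Z=e^{-2NI+\mathcal O(\ln N)}$.

**Lemma 1.** *The ground-state components $\psi_m>0$ satisfy $\sum_m|\psi_m^2-\mathbf 1_{m\le m_1}\,p_m/Z|\le CN^3q$.*

*Proof.* Let $A=\hat S^+-Nb$, and let $\sigma^2$ be the lowest eigenvalue of $A^\dagger A$. Write its positive eigenvector as $v_m(b)\chi_m$, with $\chi_0=1$ and $\chi_{N+1}=0$. Multiplying the eigenvalue equation by $v_k(b)$ and summing over $k\le j$ gives

$$
(Nb)^2p_j(\chi_j-\chi_{j+1})=\sigma^2\sum_{k\le j}p_k\chi_k .
$$

Hence $\chi$ is decreasing. The trial vector $v_m(b)\mathbf 1_{m\le m_1}$ gives $\sigma^2\le(Nb)^2q$, so

$$
0\le\chi_j-\chi_{j+1}\le \frac q{p_j}\sum_{k\le j}p_k\chi_k .\tag{A2}
$$

Let $j<m\le m_1$. If $j<m_0$, then $\sum_{k\le j}p_k\le Np_j$. If $j\ge m_0$, then $p_m\le p_j$. In both cases $p_m(\chi_j-\chi_{j+1})\le NqZ$. Summing over $j$ gives $p_m(1-\chi_m)\le N^2qZ$.

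For $m>m_1$, sum (A2) over $j\ge m$ and use $p_j\ge p_m$. This gives $p_m\chi_m\le Nq(Z+Y)$, where $Y=\sum_{m>m_1}p_m\chi_m$. Thus $Y\le N^2q(Z+Y)$, and $Y\le2N^2qZ$ for large $N$.

Finally, use $1-\chi_m^2\le2(1-\chi_m)$ and $\chi_m^2\le\chi_m$, and normalize. ∎

## APPENDIX B: QUENCHES TO $\Gamma_{\rm f}=0$

We prove Theorem 1. Write $s=x+iy$, $h=\operatorname{Re}\Psi_t$, and $\Psi_t'=P+iQ$. Then

$$
dh=P\,dx-Q\,dy,\qquad P=\ln\frac{|s^2-1/4|}{b^2}-ty .
$$

Let $g(y)=P(0,y)$. Near the imaginary axis,

$$
h(x,y)=x\,g(y)+2\pi\min(y,0)+\mathcal O(x^3).\tag{B1}
$$

### 1. Contour representation

Let $w(m)=p_m e^{-itm(N+1-m)/2N}$, continued to complex $m$ by the gamma function. Fix a small $\delta>0$. By Lemma 1 and (A1), the terms with $m>N(\frac12+\delta)$ are negligible at the scale $e^{-NI}$, and

$$
G_N(t)=\frac1Z\oint\frac{w(m)\,dm}{1-e^{-2\pi im}}+\mathcal O(e^{-N(I+c)}).\tag{B2}
$$

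In the variable $s=\frac12-m/N$, the contour encloses $(-\delta,\frac12]$. It crosses the real axis at $s_1$, and vertically at $-\delta+\mathcal O(1/N)$, midway between two poles.

By the reflection and Stirling formulas, $w(m)/[Z(1-e^{-2\pi im})]$ equals

$$
C_N\,B(s)\,e^{N(\Psi_t(s)-I)}\,[1+\mathcal O(1/N)],\tag{B3}
$$

locally uniformly off $(-\infty,\frac12]$. Here $B$ is holomorphic and zero-free, and $\ln|C_N|=\mathcal O(\ln N)$. At the left crossing its modulus is at most $N^Ce^{N(h-I)}$.

### 2. Number of critical points

On the upper imaginary axis, $\Psi_t'=g$ is real. Let $n$ be the number of positive zeros of $g$, counted with multiplicity. It is odd, because $g(0)>0$ and $g(\infty)=-\infty$.

Follow $\arg\Psi_t'$ around the boundary of $D\cap\{|s|<R\}$ for large $R$, indenting into $D$ at the zeros of $g$ and at $1/2$.

- On the lower imaginary axis, $P>0$ and $Q=-2\pi$. The argument goes from some $\theta_0\in(-\pi/2,0)$ to nearly $0$.
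- On the large arc, $\Psi_t'\approx its$, and the argument reaches $\pi$.
- Down the upper imaginary axis, it loses $n\pi$.
- On the upper side of the slit, $Q=tx>0$ and $P$ goes from a positive value to $-\infty$. The argument gains $\pi$.
- On the lower side, $P$ vanishes only at $s_0$, where $Q=ts_0-2\pi<0$. The argument gains $\pi+\theta_0$.

The total is $(3-n)\pi$. So either $n=1$ and there is exactly one critical point $s(t)$ in $D$, which is simple, or $n=3$ and there is none.

### 3. Choice of contour

Let $y_1$ be the first positive zero of $g$. We assume that it is simple. Subsection 4 shows that this excludes at most the time $t_1$.

For fixed $y$, the function $P$ decreases in $x\ge0$ up to $x=\sqrt{\max(0,1/4-y^2)}$ and then increases to infinity. The set $\{x\ge0:P<0\}$ is therefore empty or an interval with endpoints $x_-(y)<x_+(y)$. At $y=0$ it is $(s_0,s_1)$. Let $(y_{\rm b},y_{\rm t})$ be the maximal range of heights around $0$ on which it is nonempty.

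For $y<0$ we have $g>0$, and $\min_xP$ grows with $|y|$. Hence the two branches $x_\pm$ meet at height $y_{\rm b}$, at a point of $D$, and $P>0$ below that height.

Along either branch, where $x_\pm>0$, the Cauchy-Riemann equations give

$$
dQ/dy=|\Psi_t''|^2/\partial_xP .
$$

So $Q$ increases strictly as we start from $s_0-i0$, descend along $x_-$, and climb along $x_+$. It also increases as we descend along $x_-$ in the upper half-plane. Its initial value is $ts_0-2\pi<0$.

Let $\gamma$ be the path that runs horizontally from $iy_{\rm a}$ to the branch $x_+$, climbs that branch to height $y_{\rm c}$, and returns horizontally towards the imaginary axis. Take $y_{\rm a}=\operatorname{Im}s(t)$ if $s(t)$ lies on the lower $x_-$ branch, and $y_{\rm a}=y_{\rm b}$ otherwise. On the horizontal pieces $dh=P\,dx$, and on the climb $dh=-Q\,dy$. There are two cases.

**Case A: $y_{\rm t}\le y_1$.** Since $\min_xP=g$ for $y\ge1/2$, we have $y_{\rm t}\le1/2$. Equality would force $y_1=1/2$, and then $t\le2$, because $\min_xP=\ln(y/b^2)-ty$ is negative just below $1/2$. This contradicts $g'(y_1)=2-t<0$.

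So $y_{\rm t}<1/2$ and $y_{\rm t}<y_1$, and the branches meet again in $D$. The resulting loop returns to $s_0+i0$, where $Q=ts_0>0$. It therefore contains $s(t)$.

Take $y_{\rm c}=\operatorname{Im}s(t)$ if $s(t)$ lies on the upper $x_-$ branch, and $y_{\rm c}=y_{\rm t}$ otherwise. By the signs of $P$ and $Q$, the function $h$ increases strictly along $\gamma$ up to $s(t)$. It then decreases strictly to $h(0,y_{\rm c})=0$. In particular $h(s(t))>0$.

Extend both horizontal pieces to $x=-\delta$ and join them vertically. By (B1), $h<0$ on the added pieces for small $\delta$.

**Case B: $y_{\rm t}>y_1$.** Then $y_1<1/2$ and $x_-(y_1)=0$. Take $y_{\rm c}=y_1+\delta$, so that $g(y_{\rm c})<0$. On the returning piece $P<0$ for $0<x<x_+$, and hence $h<0$. Before that piece, $h$ either increases throughout, or increases up to $s(t)$ and then decreases.

Stop $\gamma$ at $\delta+iy_{\rm c}$, and continue diagonally through $iy_1$ to $-\delta+i(y_1-\delta)$. Close the contour along $x=-\delta$ and the height $y_{\rm a}$. By (B1) and $g'(y_1)<0$, we have $h<0$ on the added pieces, except at the simple critical point $iy_1$, where $h=0$.

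If $s(t)$ exists but is not on $\gamma$, then $h(s(t))<0$. Indeed, it cannot lie on the upper $x_-$ branch, along which $Q$ decreases strictly to $Q(iy_1)=0$. So it lies at a height $y>y_1$. There $g(y)<0$, since $n=1$, and thus $P<0$ between the axis and $s(t)$.

**Evaluation.** In both cases, the maximum of $h$ on the contour is $\rho(t)$. Unless $h(s(t))=0$, it is attained at a single point. That point is a simple critical point, which the contour crosses with opposite one-sided tangents. The saddle-point method applied to (B2) and (B3) gives

$$
|G_N(t)|=e^{N(\rho(t)-I)+\mathcal O(\ln N)},
$$

which is Eq. (8).

### 4. Shape of the return rate

Wherever $s(t)=x+iy$ exists, it is analytic in $t$, and

$$
\frac{d}{dt}h(s(t))=-xy .\tag{B4}
$$

The only critical point with $y=0$ is $s_1$, at $t=t_m$. There $s'(t)=-is_1/\Psi_t''$ and $\operatorname{Re}\Psi_t''=2s_1/b^2>0$. So $h(s(t))$ has a nondegenerate minimum at $t_m$, with value

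$$
h(s_1)=\operatorname{arcoth}(2s_1)-2s_1 .
$$

This value decreases strictly in $b$ and vanishes at $b=\Gamma_*$.

For $t$ in a compact subset of $(0,T)$, critical points stay bounded and away from the slit. Also $h\le0$ on the imaginary axis. Hence $\rho$ is continuous. The implicit function theorem at $s_0\pm i0$ shows that $\rho\to I$ as $t\to0$ and as $t\to T$.

By (B4), $\rho$ has no positive local maximum in $(0,T)$. So every component of $\{\rho>0\}$ reaches $0$ or $T$.

If $b<\Gamma_*$, then $\rho(t_m)>0$ and $\rho$ grows on both sides of $t_m$. This proves (a).

If $b>\Gamma_*$, then $\rho$ vanishes near $t_m$, and $\{\rho>0\}=(0,t_1)\cup(t_2,T)$. By (B4), $\rho$ is strictly monotone on each interval, and $h(s(t))=0$ can occur only at $t_1$ or $t_2$. As $t\downarrow t_2$ we have $y<0$, and the lower imaginary axis contains no critical point. So $xy$ has a nonzero limit, and the slope jumps at $t_2$.

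It remains to study $t_1$. The zeros of $g$ solve $\ell(y)=t$, where $\ell(y)=y^{-1}\ln[(y^2+1/4)/b^2]$. The function $y^2\ell'(y)$ is negative at $0$ and at infinity. It increases up to $y=1/2$, where it equals $\ln(2eb^2)$, and then decreases.

If $2eb^2<1$, then $n=1$ for all $t$. So $s(t_1)\in D$, and the slope jumps at $t_1$.

If $2eb^2\ge1$, let $y_e\le1/2$ be the first critical point of $\ell$, and let $t_e=\ell(y_e)$. This is the only time at which $y_1$ is a multiple zero. For $t<t_e$ we have $y_1>1/2$, so Case A applies and $\rho>0$. At $t_e$ we have $n=3$, so $\rho=0$. Hence $t_1=t_e$.

As $t\uparrow t_1$, the point $s(t)$ merges with its mirror image $-\overline{s(t)}$ at $iy_e$. For $2eb^2>1$ we have $g''(y_e)>0$, and expanding $\Psi_t'=0$ gives

$$
(s-iy_e)^2\sim 2y_e(t_1-t)/g''(y_e).
$$

With (B4), this is the $3/2$ law. ∎

## APPENDIX C: SHORT TIMES

**Lemma 2.** *There is a complex disk around $t=0$ on which $G_N$ has no zeros for large $N$. On it, $N^{-1}\ln G_N$ converges to an analytic function $f$ with $f'(t)=-iz(t)/2$, where $\tau(z(t))=it$ and $z(0)=d^2$.*

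*Proof.* Associate with a vector $\phi$ the polynomial $\Phi(a)=\sum_mv_m(a)\phi_m$. If $\phi_N=0$, then $\hat S^-$ acts as multiplication by $Na$, and $\hat S^+$ acts as $\partial_a-a\partial_a^2/N$. The Hamiltonian (3) therefore acts as

$$
\mathcal L=\tfrac12(a-\Gamma)\big(\partial_a-a\partial_a^2/N-N\Gamma\big).
$$

Let $K=\lfloor s_0N/2\rfloor$. Let $v^{(1)}$ and $v^{(2)}$ be the vector $v_m(b)/\sqrt Z$ truncated at $m_1$ and at $m_1-K$. By Lemma 1 and (A1), both are within $e^{-cN}$ of $\psi_0$ in norm. With $\tau=it$,

$$
G_N=\tilde G(\tau)+\mathcal O(e^{-cN+CN|\tau|}),\qquad\tilde G(\tau)=\langle v^{(1)}|e^{-\tau\hat{\mathcal H}}|v^{(2)}\rangle .\tag{C1}
$$

Since $\hat{\mathcal H}$ is tridiagonal, for $k\le K$ we have exactly

$$
\langle v^{(1)}|\hat{\mathcal H}^k|v^{(2)}\rangle=(\mathcal L^k\Phi_0)(b),\qquad\Phi_0(a)=\frac1Z\sum_{m\le m_1-K}p_m\,(a/b)^m .
$$

For complex $a$ near $b$, the terms of $\Phi_0$ outside a small window around $m_0$ are exponentially small. Inside the window the summand is holomorphic, and the Abel-Plana formula replaces the sum by an integral with exponentially small error. That integral has a simple saddle at $(m/N)(1-m/N)=ab$.

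Hence $\Phi_0=e^{Nu_0}$ on a fixed disk around $b$. There $u_0$ converges uniformly as $N\to\infty$, with $u_0(b)\to0$, and its limit obeys $u_0'-au_0'^2=b$ and $bu_0'(b)=\frac12-s_0$.

Write the formal series $e^{-\tau\mathcal L}\Phi_0$ as $e^{Nu}$, with $u=\sum_ku_k(a)\tau^k$, and put $\varphi=\partial_au$. Then

$$
\partial_\tau u=-R,\qquad R=\tfrac12(a-\Gamma)\big(\varphi-a\varphi^2-\Gamma-a\varphi'/N\big).\tag{C2}
$$

On a smaller disk of radius $\varrho\le1$, use Nagumo's norms [13],

$$
\|\phi\|_j=\sup_a\,(\varrho-|a-b|)^j|\phi(a)|,\qquad\|\phi'\|_{j+1}\le e(j+1)\|\phi\|_j .
$$

Let $\varphi_k$ and $R_k$ be the Taylor coefficients in $\tau$, and let $\alpha_k=\|\varphi_k\|_{2k}$. For $k\le N$ the factor $1/N$ in (C2) compensates the extra derivative. Together with $(k+1)\varphi_{k+1}=-R_k'$, this gives

$$
\frac{\alpha_{k+1}}{2e}\le\|R_k\|_{2k+1}\le C\Big(\delta_{k0}+\alpha_k+\sum_{i+j=k}\alpha_i\alpha_j\Big).
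$$

Compare with the analytic solution of $\alpha=\alpha_0+2eC\tau(1+\alpha+\alpha^2)$. It follows that $|u_k|\le C^{k+1}$ on the disk of radius $\varrho/2$, for all $k\le K$.

Let $U_N=\sum_{k\le K}u_k(b)\tau^k$. The functions $\tilde G$ and $e^{NU_N}$ agree to order $\tau^K$, and both are bounded by $e^{CN}$ on a fixed disk $|\tau|\le\tau_1$. By Schwarz's lemma they differ by at most $2e^{CN}(|\tau|/\tau_1)^K$.

On a sufficiently small disk, this error and the one in (C1) are negligible compared with $|e^{NU_N}|\ge e^{-CN|\tau|-o(N)}$. So $G_N=e^{NU_N}[1+o(1)]$ there.

Each $u_k$ converges as $N\to\infty$. The limit $u$ is analytic and solves (C2) without the $1/N$ term, which is a Hamilton-Jacobi equation. Along its characteristics, with $\xi=a-\Gamma$, the quantity $z=2R$ is conserved, and

$$
d\xi/d\tau=\xi\,(\tfrac12-a\varphi)=\xi\sqrt{S(\xi,z)} .
$$

The initial condition $\varphi-a\varphi^2=b$ gives $\xi=z/d$ at $\tau=0$. The endpoint $a=b$ is $\xi=d$. Thus $\tau=\tau(z)$ and $\partial_\tau u(b,\tau)=-z/2$. ∎

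## APPENDIX D: QUENCHES TO $\Gamma_{\rm f}>0$

We prove Theorem 2. By Lemma 2, Eq. (12) holds at small times. We show that its solution stays in the lower half-plane until it ends in a branch point.

### 1. Boundary values of $\tau$

For $\operatorname{Im}z<0$ and $\xi>0$ we have $\operatorname{Im}S>0$. With the principal square root, the continuation of (9) is

$$
\tau(z)=\Big(\int_0^d-\int_d^\infty\Big)\frac{d\xi}{\xi\sqrt S}.\tag{D1}
$$

Indeed, for real $z>0$ the substitution $\xi\mapsto z/\xi$ preserves $S$ and turns (D1) into (9).

The function $\xi^2S$ is a cubic in $\xi$. So $\tau$ is continuous up to the real axis except at $0$ and $z_c$, where roots collide on the integration path and $\tau$ grows at most logarithmically. It is bounded at infinity.

Let $U=\operatorname{Re}\tau$. By Fatou's lemma, $U\to+\infty$ as $z\to0$. On the real axis, only the range where $S>0$ contributes to $U$.

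- **For $z>z_c$,** we have $S<0$ everywhere, so $\tau=i\mathcal T$. Thus $\tau$ extends analytically across this ray, and $U(z-i\varepsilon)=\varepsilon\mathcal T'(z)+\mathcal O(\varepsilon^2)$. Also $\mathcal T\to\infty$ as $z\downarrow z_c$, because $S$ then acquires a double root at $\sqrt{z_c}\in(d,z_c/d)$.

- **For $0<z<z_c$,** the range $S>0$ is an interval invariant under $\xi\mapsto z/\xi$. So $U$ has the sign of $d^2-z$.

- **For $z<0$,** write $\xi^2S=\Gamma\xi(\xi_+-\xi)(\xi+\zeta)$ with $\xi_+,\zeta>0$. The involution $\xi\mapsto\zeta(\xi_+-\xi)/(\xi+\zeta)$ reverses $(0,\xi_+)$ and preserves $|d\xi|/(\xi\sqrt S)$. Comparing $d$ with its fixed point shows that $U$ has the sign of $d^2/\zeta+2d-\xi_+$. The roots satisfy $\xi_+\zeta=-z$ and $\xi_+(\Gamma-\zeta)=\frac14-\Gamma^2+\Gamma\zeta$, so both increase with $-z$. Hence $U$ changes sign exactly once, at some $z_*<0$.

In summary, on the real axis $U>0$ exactly on $(z_*,d^2)$, and $U<0$ exactly on $(-\infty,z_*)\cup(d^2,z_c)$.

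### 2. Trapping the solution

By the Phragmén-Lindelöf principle, every component of $\{U>0\}$ in the lower half-plane touches $(z_*,d^2)$. So $\{U>0\}$ is connected. Likewise, every component of $\{U<0\}$ touches a real interval where $U<0$.

It follows that $\tau$ has no critical point with $U=0$ in the open half-plane. Otherwise two positive sectors at that point could be joined within $\{U>0\}$. The resulting loop would enclose a negative sector, contradicting the minimum principle.

By hypothesis, $\mathcal T'(z_2)>0$ for some $z_2>z_c$. Join $z_2$ to a point of $(0,d^2)$ by an arc $\sigma_+$ in $\{U>0\}$.

Since $\mathcal T\to\infty$ at $z_c$, there is $z_3\in(z_c,z_2)$ with $\mathcal T'(z_3)<0$. The component of $\{U<0\}$ adjacent to $z_3$ is enclosed by $\sigma_+$, so it must touch $(d^2,z_c)$. Join $z_3$ to a point of that interval by an arc $\sigma_-$ in $\{U<0\}$.

On the closed region between $\sigma_+$ and $\sigma_-$, the function $\tau$ is continuous and bounded. The curve $z(t)=d^2-id^2s_0t+\dots$ enters this region. It has $U=0$, so it cannot cross either arc, and it continues analytically while $\operatorname{Im}z<0$.

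Because $\tau$ is bounded there, the curve reaches the real axis at a finite time $t_c$. It cannot return to $d^2$, where $\tau=0$. So it ends at a point $z_e\in[z_3,z_2]$.

If $\mathcal T'(z_e)\ne0$, the local solution of $\tau(z)=it$ would be real, which it is not. So $\tau-it_c$ has a zero of some order $j\ge2$ at $z_e$. The curve arrives along one of the nonreal rays of $\{U=0\}$, and

$$
-\operatorname{Im}z(t)\sim C(t_c-t)^{1/j},\qquad C>0 .\tag{D2}
$$

Let $(0,t_1)$ be the maximal interval on which $r$ exists and is real-analytic. Lemma 2 gives $t_1>0$. By the identity theorem, (12) holds up to $\min(t_1,t_c)$. By (D2), $t_1\le t_c$.

Suppose a complex neighborhood of $[0,t_1]$ were free of zeros of $G_N$ for all large $N$. The functions $N^{-1}\ln G_N$ would have real parts bounded above there, and they converge near $0$. Vitali's theorem would make $r$ analytic beyond $t_1$, a contradiction. So zeros accumulate on $[0,t_1]$, and Lemma 2 excludes the point $0$.

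### 3. The wedge

Put $\kappa=\frac12-\Gamma$, $\lambda=\ln(\kappa/d)>0$, $\sqrt z=de^\theta$, and $k=e^{\theta-\lambda}$. Then $z>z_c$ means $\theta>\lambda$. The substitution $\xi=\sqrt z\,e^\phi$ gives

$$
\sqrt\kappa\,\mathcal T=2\int_0^\theta\Big[(1-2\kappa)(k\cosh\phi-1)+2\kappa\,\frac{k^2-1}2\Big]^{-1/2}d\phi .
$$

The bracket is a convex combination of two terms, each between $\theta-\lambda$ and $(e^{2\theta}-1)/2$. Therefore

$$
\frac{8\theta^2}{e^{2\theta}-1}\le\kappa\,\mathcal T^2\le\frac{4\theta^2}{\theta-\lambda}.
$$

Condition (11) implies $\lambda<0.08$. At $\theta=2\lambda$ the upper bound is $16\lambda<1.28$. At the larger value $\theta=0.8$ the lower bound exceeds $1.29$. Hence $\mathcal T'>0$ somewhere in between. ∎
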